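\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Law}{\mathcal L}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ut}{{\underline t}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp rates for tamed Euler approximation]{Sharp Rates for the Tamed Euler Approximation of Invariant Measures of McKean--Vlasov Equations with H\"older Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 65C30; Secondary 60H35, 60K35}
\keywords{McKean--Vlasov equations, invariant measures, tamed Euler schemes, weak error, propagation of chaos, H\"older drift}

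\begin{abstract}
We study the tamed Euler particle scheme for McKean--Vlasov diffusions with additive noise, weak Lipschitz interaction, and a superlinear, locally $\beta$-H\"older, one-sided Lipschitz drift that is dissipative at infinity. For step size $\theta$, taming exponent $\alpha\le1/2$ and $N$ particles, Cheng, Li, Liu and Liu bounded the $W_1$ error of the numerical invariant marginal by $O(\theta^{\min\{\alpha,\beta/2\}}+N^{-1/2})$. We prove the bound $O(\theta^\alpha+N^{-1})$ for every $\beta\in(0,1]$ and $\alpha\in(0,1)$. When the taming is proportional to the step size, the bound is $O(\theta+N^{-1})$. The same rates hold uniformly in time, and an example attains them. Without the one-sided Lipschitz condition there is an additional term, equal to $\theta^{\beta+1/2}$ for $\beta<1/2$ and to $\theta\log(1/\theta)$ for $\beta=1/2$. We show that this term is also sharp.
\end{abstract}

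\maketitle

\section{Introduction}

To compute the invariant law of a mean-field diffusion, one usually replaces the law in the drift by an empirical measure and then discretizes time. This paper determines the order of the resulting bias for the McKean--Vlasov SDE
\begin{equation}\label{MV}
dX_t=\sqrt2\,dB_t+b(X_t)\,dt+G\circledast\mu_t(X_t)\,dt,\qquad \mu_t=\Law(X_t),
\end{equation}
in $\rr^d$, where $G\circledast\mu(x)=\int G(x,y)\,\mu(dy)$. The drift $b$ grows superlinearly and is only locally $\beta$-H\"older. The invariant law is denoted by $\pi^{MV}$.

The particle system associated with \eqref{MV} is
\begin{equation}\label{IPS}
dX^{i,N}_t=\sqrt2\,dB^i_t+b(X_t^{i,N})\,dt+\frac1{N-1}\sum_{j\ne i}G(X^{i,N}_t,X^{j,N}_t)\,dt,\quad 1\le i\le N.
\end{equation}
The Brownian motions $B^i$ are independent, and the initial values are i.i.d.\ with law $\mu_0$ and independent of the noise. Superlinear growth makes the explicit Euler scheme unstable, so the drift is tamed \cite{HJK12}. With $\ut=\theta\lfloor t/\theta\rfloor$ and $Y^i_0=X_0^{i,N}$, the interpolated scheme is
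\begin{equation}\label{scheme}
\begin{gathered}
dY^i_t=\sqrt2\,dB^i_t+b_\tau(Y^i_\ut)\,dt+\frac1{N-1}\sum_{j\ne i}G(Y^i_\ut,Y^j_\ut)\,dt,\\
b_\tau(x)=\frac{b(x)}{1+\tau|x|^\varkappa}.
\end{gathered}
\end{equation}
Here $\varkappa+1$ is the growth order of $b$ and $\tau$ is the taming strength. Write $\pi^{N}_{\theta,\tau}$ for the invariant law of the scheme on the grid, and $\pi^{N,1}_{\theta,\tau}$ for its first marginal. For $\tau=\theta^\alpha$ with $\alpha\in(0,1/2]$, Cheng, Li, Liu and Liu \cite[Theorem~2.13 and Corollary~2.14]{CLLL26} proved
\begin{equation}\label{old}
W_1(\pi^{N,1}_{\theta,\tau},\pi^{MV})=O\big(\theta^{\min\{\alpha,\beta/2\}}+N^{-1/2}\big),
\end{equation}
together with a time-uniform version.

When $G=0$, weak errors for irregular drift have been studied mainly on a finite horizon and for bounded $b$. For $\beta$-H\"older drift, Holland \cite{Hol22} obtained every order below $(1+\beta)/2$, and Fitoussi and Menozzi \cite{FM24} obtained order $(1+\beta)/2$ for densities. Jourdain and Menozzi \cite{JM26} recently reached order $\min\{1,\beta+1/2\}$ for H\"older test functions. Bencheikh and Jourdain \cite{BJ22} proved order one, up to a logarithm, when $\operatorname{div}b\in L^p$ with $p\ge d$, or when $d=1$ and $b$ has bounded variation. Long-time estimates are given in \cite{LWX23} for H\"older drift and in \cite{BMW24,HL25} for superlinear, locally Lipschitz drift.

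For interacting systems with smooth coefficients, the weak error on a finite horizon is $O(\theta+N^{-1})$; see \cite{BJ19,FS25}. In continuous time, the rate $N^{-1}$ is known to hold uniformly in time in several settings. Lacker and Le Flem \cite{LL23} obtain it from log-Sobolev and transport inequalities. Delarue and Tse \cite{DT21} obtain it on the torus, and Bernou and Duerinckx \cite{BD24} for small smooth interactions. Reflection coupling \cite{DEGZ20,LWZ21,BH24,CLLL26} requires neither smoothness nor a gradient structure, but the rate it gives in these works is $N^{-1/2}$.

Our contributions are the following.
\begin{enumerate}
\item Under the hypotheses of \cite{CLLL26} on the coefficients, with a slightly weaker condition on the interaction, we replace \eqref{old} by $O(\tau+N^{-1})$. The taming strength may be as small as a constant multiple of $\theta$. The scheme then has order one in both $\theta$ and $N^{-1}$, for every $\beta>0$ and in every dimension. For $\beta<1/2$ this exceeds the order in \cite{JM26} even when $G=0$. The gain comes from the one-sided Lipschitz condition, which is among the hypotheses of \cite{CLLL26}.
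\item If that condition is dropped, we obtain the exponent of \cite{JM26} uniformly in time and in $N$, for superlinear drift. The particle error remains $O(N^{-1})$.
\item We prove matching lower bounds in both cases.
\item For the joint law of all particles, we improve the normalized error $O(\theta^{\min\{\alpha,\beta/2\}})$ of \cite{CLLL26} to $O(\theta^{\min\{\alpha,1/2\}})$.
\end{enumerate}

Several ingredients come from earlier work. The gradient bound uses reflection coupling \cite{LR86,Ebe16} and the reference function of \cite{LWZ21}. The moment bounds follow \cite{CLLL26}. Monotone maps have bounded variation by a Jacobian argument \cite{AA99}, of which we use a rescaled form. Freezing the drift in order to exploit Gaussian smoothing goes back to \cite{FP10}, and its multiscale use is close to stochastic sewing \cite{Le20,BDG21}. The reduction of the particle bias to a two-particle correlation is the usual starting point of hierarchy methods; see \cite{BD24}. The main work here is a one-step estimate for a few tagged particles that is uniform in $N$, and a correlation estimate that needs only a Lipschitz kernel.

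Section~2 contains the assumptions, results and examples. Section~3 proves the one-step estimates and settles the Langevin case. Section~4 treats the particle system and the McKean--Vlasov equation, and proves the lower bounds. The a priori estimates are proved in the appendix.

\section{Preliminaries}

\subsection{Notations and assumptions}

Put $\jb x=(1+|x|^2)^{1/2}$ and $t_*=\min\{t,1\}$. Let $\mathcal P_\infty$ be the set of laws on $\rr^d$ with finite moments of all orders. On $(\rr^d)^N$ we use the metric $\bar d_N(x,y)=N^{-1}\sum_i|x^i-y^i|$ and its Wasserstein distance $W_{1,\bar d_N}$. For $\omega\in[0,1]$ and $q\ge0$, set
\[
\|f\|_{\omega,q}=\sup_x\,\jb x^{-q}\Big(|f(x)|+\sup_{0<|z|\le1}\frac{|f(x+z)-f(x)|}{|z|^\omega}\Big).
\]
The assumptions are numbered as in \cite{CLLL26}.
\begin{itemize}
\item[\bf(A1)] $|b(x)-b(y)|\le L(1+|x|^l+|y|^l)|x-y|^\beta$, where $\beta\in(0,1]$ and $\varkappa:=l+\beta-1>0$.
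\item[\bf(A2)] $x\cdot b(x)\le-a|x|^{\varkappa+2}+a'$ for some $a,a'>0$.
\item[\bf(A3)] There is a continuous $\beta_0:[0,\infty)\to\rr$ with $\limsup_{r\to\infty}\beta_0(r)/r<0$ such that, for all $x,y,z$,
\[
(x-y)\cdot\big(b(x)-b(y)+G(x,z)-G(y,z)\big)\le\beta_0(|x-y|)\,|x-y|.
\]
\item[\bf(A4)] $\beta_0(r)\le Mr$ for some $M\in\rr$ and all $r\ge 0$.
\item[\bf(A5)] $|G(x,y)-G(x',y')|\le L_x|x-x'|+L_y|y-y'|$.
\end{itemize}
Following \cite{LWZ21}, define $h$ by $h(0)=0$ and
\[
h'(r)=\frac14\int_r^\infty s\exp\Big(\frac14\int_r^s\beta_0(v)\,dv\Big)ds.
\]
Then $4h''+\beta_0h'=-r$. Our weak interaction condition is
\begin{itemize}
\item[\bf(H$_0$)] $L_y\,h'(0)<1$.
\end{itemize}
\emph{Throughout the paper, {\rm(A1)--(A3)}, {\rm(A5)} and {\rm(H$_0$)} are in force and $\mu_0\in\mathcal P_\infty$. Condition {\rm(A4)} is assumed only where stated.}

\begin{remark}\label{rem:compare}
The hypotheses of \cite{CLLL26} on the coefficients imply (A1)--(A5) and (H$_0$). That paper assumes $G\in C^1$ and $L_y\|h'\|_\infty<1$. Its version of (A2) is $x\cdot b_{\theta^\alpha}(x)\le-c_1|x|^2+c_2$ for small $\theta$. Multiplying by $1+\theta^\alpha|x|^\varkappa$ for one fixed $\theta$ gives our (A2).
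\end{remark}

Let $K=|b(0)|+2L$ and $K_G=\max\{|G(0,0)|,L_x,L_y\}$. We always assume
\begin{equation}\label{adm}
0<\lambda_0\theta\le\tau\le\tau_0,\qquad\lambda_0:=\max\Big\{1,\frac{4K^2}a\Big\},\qquad\tau_0:=\frac{\min\{1,a/2\}}{3+18K_G^2}.
\end{equation}
For small $\theta$, this allows $\tau=\theta^\alpha$ with any $\alpha\in(0,1)$, and $\tau=\lambda\theta$ with any $\lambda\ge\lambda_0$. The discretization rate is
\begin{equation}\label{rho}
\rho=\begin{cases}
\theta,&\text{if (A4) is assumed, or if }\beta>1/2,\\
\theta\log(1/\theta),&\text{otherwise, if }\beta=1/2,\\
\theta^{\beta+1/2},&\text{otherwise, if }\beta<1/2.
\end{cases}
\end{equation}
Constants $C,c>0$ depend on $d$, $K$, $K_G$, the quantities in the assumptions, and bounds on the moments of $\mu_0$. They never depend on $N,\theta,\tau$ or on time. The laws $\pi^N_{\theta,\tau}$ and $\pi^{MV}$ exist and are unique by Lemmas~\ref{lem:mom} and~\ref{lem:MV}.

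\subsection{Langevin diffusion}

When $G=0$, write $\pi$ and $\pi_{\theta,\tau}$ for the exact and numerical invariant laws on $\rr^d$.

\begin{thm}\label{thm:Lan}
Let $G=0$. For every $q\ge0$ there is $C_q$ such that
\[
\sup_{T\ge0}|\E f(Y^1_T)-\mu_T(f)|+|\pi_{\theta,\tau}(f)-\pi(f)|\le C_q(\tau+\rho)\|f\|_{1,q}.
\]
In particular, $W_1(\pi_{\theta,\tau},\pi)\le C(\tau+\rho)$.
\end{thm}

\subsection{Interacting particle system}

Let $X^N_T$ and $Y_T$ be the vectors of all $N$ particles, and let $\pi^N$ be the invariant law of \eqref{IPS}.

\begin{thm}\label{thm:IPS}
Assume in addition {\rm(A4)}, $G\in C^1$ and $L_y\|h'\|_\infty<1$. Then, for all $N\ge2$,
\[
\sup_{T\ge0}W_{1,\bar d_N}\big(\Law(Y_T),\Law(X^N_T)\big)+W_{1,\bar d_N}(\pi^N_{\theta,\tau},\pi^N)\le C(\tau+\theta^{1/2}).
\]
\end{thm}

\subsection{McKean--Vlasov equation}

The following is our main result.

\begin{thm}\label{thm:MV}
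Let $N\ge2$ and $\varepsilon=\tau+\rho+N^{-1}$. Then
\begin{equation}\label{main1}
\sup_{T\ge0}W_1(\Law(Y^1_T),\mu_T)+W_1(\pi^{N,1}_{\theta,\tau},\pi^{MV})\le C\varepsilon,
\end{equation}
and, for all $T\ge0$,
\begin{equation}\label{main2}
W_1(\Law(Y^1_T),\pi^{MV})\le Ce^{-cT}W_1(\mu_0,\pi^{MV})+C\varepsilon.
\end{equation}
Moreover, for every $q\ge0$,
\begin{equation}\label{main3}
\sup_{T\ge0}|\E f(Y^1_T)-\mu_T(f)|+|\pi^{N,1}_{\theta,\tau}(f)-\pi^{MV}(f)|\le C_q\,\varepsilon\,\|f\|_{1,q}.
\end{equation}
\end{thm}

By Remark~\ref{rem:compare}, the next statement applies whenever \eqref{old} does.

\begin{corollary}\label{cor}
Assume {\rm(A4)}. For every $\beta\in(0,1]$, all $N\ge2$ and all small $\theta$,
\[
W_1(\pi^{N,1}_{\theta,\tau},\pi^{MV})\le
\begin{cases}
C(\theta^\alpha+N^{-1}),&\tau=\theta^\alpha,\ 0<\alpha<1,\\
C(\lambda\theta+N^{-1}),&\tau=\lambda\theta,\ \lambda\ge\lambda_0.
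\end{cases}
\]
\end{corollary}

For the locally expanding H\"older model of \cite[Example~2.19]{CLLL26}, the bound $O(\theta^{1/4}+N^{-1/2})$ thus becomes $O(\theta^{1/2}+N^{-1})$ for the same scheme. With $\tau=\lambda_0\theta$ it becomes $O(\theta+N^{-1})$.

The next two examples show that Theorem~\ref{thm:MV} is sharp. Their proofs are in Section~\ref{sec:lower}.

\begin{example}[Taming and particle errors]\label{ex1}
Let $d=1$, $b(x)=-x-x^3$ and $G(x,y)=y/2$. Then (A1)--(A5) and (H$_0$) hold with $\beta=1$, $\varkappa=2$, $\beta_0(r)=-r$ and $h'\equiv1$. There is $c>0$ such that
\[
W_1(\pi^{N,1}_{\theta,\tau},\pi^{MV})\ge c(\tau+N^{-1})\qquad\text{whenever }N\ge3,\ \tau\le c,\ \theta\le c\tau.
\]
\end{example}

\begin{example}[A drift that is not one-sided Lipschitz]\label{ex2}
Let $d=2$, $G=0$, $\beta\in(0,1/2]$ and $\mathcal K=\{1,2,4,\dots\}$. Put
\begin{gather*}
b(x)=\big(-x_1^3+g_1(x_1),\,-x_2^3+g_2(x_1)\big),\\
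g_1(s)=-\sum_{k\in\mathcal K}\frac{\sin ks}{k^\beta},\qquad g_2(s)=\sum_{k\in\mathcal K,\,k\ge k_0}\frac{\cos ks}{k^\beta}.
\end{gather*}
These Weierstrass functions are bounded and $\beta$-H\"older, uniformly in $k_0$. Hence (A1)--(A3) hold uniformly in $k_0$, with $\varkappa=2$ and $\beta_0(r)=Cr^\beta-r^3/8$. Fix $\lambda\ge\lambda_0$ and take $\tau=\lambda\theta$. If $k_0$ is large enough, then for all small $\theta$,
\[
W_1(\pi_{\theta,\tau},\pi)\ge
\begin{cases}c\,\theta^{\beta+1/2},&\beta<1/2,\\ c\,\theta\log(1/\theta),&\beta=1/2.\end{cases}
\]
\end{example}

\begin{remark}
In two respects \cite{CLLL26} gives more than we do. Its constants are explicit, and its finite-time bounds need only one specified moment of $\mu_0$. Our assumption $\mu_0\in\mathcal P_\infty$ does not restrict the statements about invariant laws, for which one may take $\mu_0=\delta_0$. We do not claim that the term $\theta^{1/2}$ in Theorem~\ref{thm:IPS} is optimal.
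\end{remark}

\section{Proof of the main result for Langevin diffusion}

The estimates of this section are stated for general $G$, because Section~4 uses them again. We may assume $\beta<1$. Indeed, (A1) with exponents $(l,1)$ implies (A1) with exponents $(l+\frac14,\frac34)$, and this changes neither $\varkappa$ nor $\rho$.

For numbers, $A\lesssim A'$ means $A\le CA'$. For functions, $\|f\|_\omega\lesssim A$ means $\|f\|_{\omega,q}\le CA$ for some $q$. Both $C$ and $q$ may depend on the data, on the exponent $p<\infty$ of an $L^p$ norm, and on the constants $C,q$ implicit in the hypotheses of the statement being proved. Polynomial weights evaluated at the particles are absorbed by H\"older's inequality and Lemma~\ref{lem:mom}.

We begin with four a priori estimates, which are proved in the appendix.

\begin{lem}\label{lem:mom}
For every $p<\infty$, $\sup_t\|Y^i_t\|_{L^p}\lesssim1$. The chain $(Y_{n\theta})_n$ has a unique invariant law $\pi^N_{\theta,\tau}$. This law is exchangeable, and each moment of its first marginal is bounded uniformly in $N,\theta,\tau$. For continuous $F$ of polynomial growth, $\E F(Y_{n\theta})\to\pi^N_{\theta,\tau}(F)$.
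\end{lem}

Call a flow of laws $\nu=(\nu_t)_{t\ge0}$ \emph{regular} if it has finite first moments and is locally $\frac12$-H\"older in $W_1$. Let $P^\nu_{s,t}$ be the transition operators of the linear SDE
\begin{equation}\label{lin}
dX_t=\sqrt2\,dB_t+(b+G\circledast\nu_t)(X_t)\,dt.
\end{equation}

\begin{lem}\label{lem:grad}
There is a Borel function $\gamma\ge0$, depending only on $\beta_0$, such that for every regular flow $\nu$,
\[
\Lip(P^\nu_{s,t}f)\le\gamma(t-s)\Lip(f),\qquad\gamma(t)\le Ce^{-ct},\qquad\int_0^\infty\gamma(t)\,dt\le h'(0).
\]
\end{lem}

\begin{lem}\label{lem:MV}
Equation \eqref{MV} has a unique solution with locally bounded first moment. Each moment of $\mu_t$ is bounded in $t$, and $W_1(\mu_s,\mu_t)\lesssim|t-s|^{1/2}$. There is a unique invariant law $\pi^{MV}$ with finite first moment. It belongs to $\mathcal P_\infty$, and $W_1(\mu_t,\pi^{MV})\le Ce^{-ct}W_1(\mu_0,\pi^{MV})$.
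\end{lem}

From now on, $P_{s,t}=P^\mu_{s,t}$ refers to the flow of \eqref{MV}.

\begin{lem}\label{lem:schauder}
Let $k\in\{1,2\}$ and $\eta\in\{\frac12,1\}$, and let $f:\rr^{kd}\to\rr$ satisfy $\|f\|_\eta\lesssim1$. Then $u_t=P_{t,T}^{\otimes k}f$ is continuous on $[0,T]\times\rr^{kd}$ and satisfies $\|u_t\|_0\lesssim1$. For $t<T$ it is a classical solution of the backward Kolmogorov equation, and
\begin{equation}\label{schauder}
\|\nabla^ju_t\|_\omega\lesssim e^{-c(T-t)}(T-t)_*^{(\eta-j-\omega)/2}
\end{equation}
for $j=1$, $\omega\in[0,1]$ and for $j=2$, $\omega\in[0,\beta]$.
\end{lem}

Let $V^i_t$ be the drift of $Y^i$ in \eqref{scheme}, and put
\[
D^i_t=b(Y^i_t)+\frac1{N-1}\sum_{j\ne i}G(Y^i_t,Y^j_t),\qquad\xi^i_t=D^i_t-(b+G\circledast\mu_t)(Y^i_t).
\]
For $k\le\min\{3,N\}$, write $Z_t=(Y^1_t,\dots,Y^k_t)$, and define $V_t,D_t,B_t\in\rr^{kd}$ in the same way. Then $dZ_t=V_t\,dt+\sqrt2\,dB_t$. Since $|b-b_\tau|\le\tau|x|^\varkappa|b|$, Lemma~\ref{lem:mom} gives, for $|t-s|\le1$,
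\begin{equation}\label{basic}
\begin{gathered}
\|V_t\|_{L^p}+\|D_t\|_{L^p}\lesssim1,\qquad\|V_t-D_\ut\|_{L^p}\lesssim\tau,\\
\|Z_t-Z_s\|_{L^p}\lesssim|t-s|^{1/2},\qquad\|D_t-D_s\|_{L^p}\lesssim|t-s|^{\beta/2}.
\end{gathered}
\end{equation}

Let $H_v=e^{v\Delta}$ be the heat semigroup. If $\|\psi\|_\omega\lesssim1$ with $\omega\in(0,1]$, then
\begin{equation}\label{heat}
\|\nabla^jH_v\psi\|_0\lesssim v^{(\omega-j)/2},\qquad1\le j\le4,\quad0<v\le3,
\end{equation}
because the derivatives of the heat kernel have integral zero. For such $\psi$, It\^o's formula gives
\begin{equation}\label{duhamel}
\psi(Z_t)=H_{t-t_1}\psi(Z_{t_1})+\int_{t_1}^t\nabla H_{t-s}\psi(Z_s)\cdot dZ_s,\qquad0\le t_1\le t.
\end{equation}

The next lemma is where (A4) improves the rate. It shows that, in mean, $b$ behaves along the scheme like a Lipschitz function.

\begin{lem}\label{lem:BV}
Assume {\rm(A4)}. For $0<s<t\le s+1$,
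\[
\E|D_t-D_s|\lesssim(t-s)^{1/2}s_*^{(\beta-1)/2}.
\]
\end{lem}

\begin{proof}
The interaction part is $O((t-s)^{1/2})$ by (A5) and \eqref{basic}. It remains to treat $b(Y^1_t)-b(Y^1_s)$. Put $\varphi_z(y)=|b(y+z)-b(y)|$. We first show that
\begin{equation}\label{morrey}
\int_{B(x,r)}\varphi_z(y)\,dy\lesssim|z|\,r^{d-1+\beta}(\jb x\jb z)^{ld},\qquad0<r\le1.
\end{equation}
By (A3)--(A5), $(y-y')\cdot(b(y)-b(y'))\le M'|y-y'|^2$ with $M'=|M|+L_x$. Mollification preserves this inequality, and preserves (A1) up to a constant. We may therefore take $b$ smooth when proving \eqref{morrey}.

Set $\Lambda=r^{\beta-1}$ and $F(y)=(M'+\Lambda)y-b(y)$. Then $|F(y)-F(y')|\ge\Lambda|y-y'|$. So $F$ is injective and all singular values of $\nabla F$ are at least $\Lambda$. In operator norm this gives $|\nabla F|\le\Lambda^{1-d}|\det\nabla F|$. By (A1), the set $F(B(x,r))$ has diameter at most $Cr^\beta\jb x^l$. The change of variables formula now yields
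\[
\int_{B(x,r)}|\nabla F|\le\Lambda^{1-d}\operatorname{vol}F(B(x,r))\lesssim r^{d-1+\beta}\jb x^{ld}.
\]
The same bound holds for $|\nabla b|\le|\nabla F|+M'+\Lambda$. Since $\varphi_z(y)\le|z|\int_0^1|\nabla b(y+vz)|\,dv$, we obtain \eqref{morrey}.

The heat kernel, and $\sqrt v$ times its gradient, are bounded by $Cv^{-d/2}e^{-|y|^2/(8v)}$. Cover $\rr^d$ by the balls of radius $\sqrt v$ centered on $x+\sqrt{v/d}\,\mathbb Z^d$, and apply \eqref{morrey} to each. This gives
\[
H_v\varphi_z(x)+\sqrt v\,|\nabla H_v\varphi_z(x)|\lesssim|z|\,v^{(\beta-1)/2}(\jb x\jb z)^{ld},\qquad0<v\le1.
\]
Take expectations in \eqref{duhamel} with $\psi=\varphi_z$ and $t_1=t-t_*$. For every $t>0$,
\begin{equation}\label{kato}
\E\varphi_z(Y^1_t)\lesssim|z|\jb z^{ld}\Big(t_*^{(\beta-1)/2}+\int_0^1v^{\beta/2-1}dv\Big)\lesssim|z|\jb z^{ld}\,t_*^{(\beta-1)/2}.
\end{equation}

Now let $v=t-s$ and $Y'=Y^1_s+\sqrt2(B^1_t-B^1_s)$. Write
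\[
b(Y^1_t)-b(Y^1_s)=(b-H_vb)(Y^1_t)+\big[H_vb(Y^1_t)-H_vb(Y')\big]+\big[H_vb(Y')-b(Y^1_s)\big].
\]
Let $\zeta$ be an independent standard Gaussian vector. The first and third terms have $L^1$ norms at most $\E\varphi_{\sqrt{2v}\zeta}(Y^1_t)$ and $\E\varphi_{2\sqrt v\zeta}(Y^1_s)$. By \eqref{kato}, both are $O(v^{1/2}s_*^{(\beta-1)/2})$. The second term is $O(v^{(1+\beta)/2})$ in $L^1$, by \eqref{heat} and $\|Y^1_t-Y'\|_{L^p}\lesssim v$.
\end{proof}

Put $\sigma=1-\beta+\beta^2$ if (A4) is assumed, and $\sigma=\beta$ otherwise. With $p_0=2/(2-\beta)>1$, in both cases
\begin{equation}\label{increment}
\|D_t-D_s\|_{L^{p_0}}\lesssim(t-s)^{\sigma/2}s_*^{(\beta-1)/2},\qquad0<s\le t\le s+1.
\end{equation}
Without (A4), this is contained in \eqref{basic}. With (A4), combine Lemma~\ref{lem:BV} and \eqref{basic} through the inequality $\|\cdot\|_{L^{p_0}}\le\|\cdot\|_{L^1}^{1-\beta}\|\cdot\|_{L^2}^\beta$.

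Set $\chi=(\sigma+\beta-3)/2\in(-\frac32,-\frac12)$. Under (A4) we have $\chi=\beta^2/2-1>-1$, and otherwise $\chi=\beta-\frac32$. Hence, in every case of \eqref{rho},
\begin{equation}\label{rhoint}
\theta+\theta^{\chi+2}\lesssim\int_0^3\min\{v,\theta\}\,v^\chi dv=\int_0^\theta\!\!\int_r^3v^\chi\,dv\,dr\lesssim\rho.
\end{equation}

\begin{lem}\label{lem:sew}
Let $\|\psi\|_\beta\lesssim1$. For $t>0$ and $0<r\le1$,
\begin{align}
|\E[D_t\cdot\nabla H_r\psi(Z_t)]|&\lesssim t_*^{(\beta-1)/2}\int_r^3v^\chi dv,\label{sew1}\\
|\E[D_t\cdot\nabla\Delta H_r\psi(Z_t)]|&\lesssim t_*^{(\beta-3)/2}+t_*^{(\beta-1)/2}r^\chi.\label{sew3}
\end{align}
\end{lem}

\begin{proof}
For \eqref{sew1} take $\Gamma_v=\nabla H_v\psi$ and $j=1$. For \eqref{sew3} take $\Gamma_v=\nabla\Delta H_v\psi$ and $j=3$. Define
\[
J(v)=\E[D_{t-v}\cdot\Gamma_{r+v}(Z_{t-v})],\qquad0\le v\le t_*/2.
\]
We must bound $J(0)$. By \eqref{heat}, $|J(t_*/2)|\lesssim t_*^{(\beta-j)/2}$.

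Let $v<v'\le t_*/2$ with $v'-v\le r+v$. Then
\begin{align*}
J(v)-J(v')={}&\E[(D_{t-v}-D_{t-v'})\cdot\Gamma_{r+v}(Z_{t-v})]\\
&+\E\big[D_{t-v'}\cdot\big(\Gamma_{r+v}(Z_{t-v})-H_{v'-v}\Gamma_{r+v}(Z_{t-v'})\big)\big].
\end{align*}
By \eqref{increment} and \eqref{heat}, the first term is $O(t_*^{(\beta-1)/2}(r+v)^{(\sigma+\beta-j)/2})$. In the second term, apply \eqref{duhamel} to $\Gamma_{r+v}$ on $[t-v',t-v]$. The stochastic integral is orthogonal to $D_{t-v'}$. The drift contributes $O((v'-v)(r+v)^{(\beta-j-1)/2})$, which obeys the same bound as the first term because $\sigma\le1$.

Take $v_n=\min\{(2^n-1)r,t_*/2\}$. Whenever $v_n<t_*/2$, we have $2^nr\le3/2$ and
\[
|J(v_n)-J(v_{n+1})|\lesssim t_*^{(\beta-1)/2}(2^nr)^{(\sigma+\beta-j)/2}.
\]
For $j=1$ the last factor is comparable to $\int_{2^nr}^{2^{n+1}r}v^\chi dv$. For $j=3$ it equals $(2^nr)^\chi$, with $\chi<0$. Summing over $n$ proves both estimates.
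\end{proof}

\begin{lem}\label{lem:step}
Let $\|\psi\|_\beta\lesssim1$. For $t>0$,
\begin{align}
\int_0^\theta|\E[D_\ut\cdot\nabla H_r\psi(Z_\ut)]|\,dr&\lesssim\rho\,t_*^{(\beta-1)/2},\label{step1}\\
|\E\psi(Z_t)-\E\psi(Z_\ut)|&\lesssim(\tau+\rho)\,t_*^{\beta/2-1}.\label{step2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{heat} and \eqref{basic}, the left sides are $O(\theta^{(1+\beta)/2})$ and $O(\theta^{\beta/2})$. This suffices for $t<4\theta$. Let $t\ge4\theta$. All times at which $Z$ and $D$ are evaluated below are then at least a fixed fraction of $t$. Estimate \eqref{step1} follows from \eqref{sew1} and \eqref{rhoint}.

For \eqref{step2}, assume $s=t-\ut>0$. Conditioning at time $\ut$ gives $\E\psi(Z_t)=\E H_s\psi(Z_\ut+sV_\ut)$. By Taylor's formula, \eqref{heat} and \eqref{basic},
\begin{align*}
\E\psi(Z_t)-\E\psi(Z_\ut)={}&\int_0^s\E\Delta H_r\psi(Z_\ut)\,dr+s\,\E[D_\ut\cdot\nabla H_s\psi(Z_\ut)]\\
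&+O\big(\tau s^{(1+\beta)/2}+s^{1+\beta/2}\big).
\end{align*}
The second term is $O(\rho\,t_*^{(\beta-1)/2})$ by \eqref{sew1} and \eqref{rhoint}. For the first term, apply \eqref{duhamel} on $[\ut-t_*/2,\ut]$:
\[
\E\Delta H_r\psi(Z_\ut)=O(t_*^{\beta/2-1})+\int_0^{t_*/2}\E[V_{\ut-v}\cdot\nabla\Delta H_{r+v}\psi(Z_{\ut-v})]\,dv.
\]
By \eqref{basic} and \eqref{increment}, $\|V_{\ut-v}-D_{\ut-v}\|_{L^{p_0}}\lesssim\tau+\theta^{\sigma/2}t_*^{(\beta-1)/2}$. Hence, by \eqref{heat} and \eqref{sew3}, the last integrand is at most a constant times
\[
\big(\tau+\theta^{\sigma/2}t_*^{(\beta-1)/2}\big)(r+v)^{(\beta-3)/2}+t_*^{(\beta-3)/2}+t_*^{(\beta-1)/2}(r+v)^\chi.
\]
Integrate over $v\in[0,t_*/2]$ and $r\in[0,\theta]$, using $\beta<1$. The result is at most a constant times $\tau+t_*^{(\beta-1)/2}(\theta^{\chi+2}+\theta+\rho)$. Now \eqref{rhoint} gives \eqref{step2}.
\end{proof}

These estimates yield the consistency of the scheme.

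\begin{prop}\label{prop:defect}
Let $N\ge3$ and $k\in\{1,2\}$.

{\rm(i)} If $u:\rr^{kd}\to\rr$ satisfies $\|\nabla u\|_\beta\lesssim A_1$ and $\|\nabla^2u\|_\beta\lesssim A_2$, then for $t>0$,
\[
|\E[(V_t-D_t)\cdot\nabla u(Z_t)]|\lesssim(\tau+\rho)\big(A_1t_*^{\beta/2-1}+A_2t_*^{(\beta-1)/2}\big).
\]

{\rm(ii)} If $\|f\|_1\lesssim1$ and $u_t=P^{\otimes k}_{t,T}f$, then, uniformly in $T$,
\begin{equation}\label{weak}
\E f(Z_T)-\mu_T^{\otimes k}(f)=\sum_{i=1}^k\int_0^T\E[\xi^i_t\cdot\nabla_iu_t(Z_t)]\,dt+O(\tau+\rho).
\end{equation}
\end{prop}

\begin{proof}
(i) Replacing $V_t$ by $D_\ut$ costs $O(\tau A_1)$. What remains is $I_1+I_2$, where
\begin{align*}
I_1&=\E[D_\ut\cdot\nabla u(Z_\ut)]-\E[D_t\cdot\nabla u(Z_t)],\\
I_2&=\E[D_\ut\cdot(\nabla u(Z_t)-\nabla u(Z_\ut))].
\end{align*}
By exchangeability, $\E[D_s\cdot\nabla u(Z_s)]=\E\psi(Y^1_s,\dots,Y^{k+1}_s)$ for every $s$, with
\[
\psi(z)=\sum_{i\le k}\Big[b(z^i)+\sum_{j\le k,\,j\ne i}\frac{G(z^i,z^j)}{N-1}+\frac{N-k}{N-1}G(z^i,z^{k+1})\Big]\cdot\nabla_iu(z^1,\dots,z^k).
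\]
We have $\|\psi\|_\beta\lesssim A_1$, so \eqref{step2} for $k+1$ particles bounds $I_1$.

For $I_2$, put $s=t-\ut$. The conditional mean of $\nabla u(Z_t)$ at time $\ut$ is $H_s\nabla u(Z_\ut+sV_\ut)$. Also $H_s\nabla u-\nabla u=\int_0^s\nabla H_r\Delta u\,dr$. Therefore
\[
I_2=O(\theta A_2)+\int_0^s\E[D_\ut\cdot\nabla H_r\Delta u(Z_\ut)]\,dr,
\]
and \eqref{step1} applies with $\psi=\Delta u$.

(ii) By It\^o's formula and the backward equation,
\begin{equation}\label{ito}
\begin{aligned}
f(Z_T)-u_0(Z_0)={}&\int_0^T\nabla u_t(Z_t)\cdot\big(\sqrt2\,dB_t+(V_t-D_t)\,dt\big)\\
&+\sum_{i\le k}\int_0^T\xi^i_t\cdot\nabla_iu_t(Z_t)\,dt.
\end{aligned}
\end{equation}
To justify this, stop at $T'<T$ and let $T'\uparrow T$ using Lemma~\ref{lem:schauder}. The same argument works when only $\|f\|_{1/2}\lesssim1$.

We have $\E u_0(Z_0)=\mu_T^{\otimes k}(f)$. By \eqref{schauder}, part (i) applies to $u_t$ with
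\[
A_1=e^{-c(T-t)}(T-t)_*^{-\beta/2},\qquad A_2=e^{-c(T-t)}(T-t)_*^{-(1+\beta)/2}.
\]
For each $x\in(0,1)$, the integral $\int_0^Te^{-c(T-t)}(T-t)_*^{-x}t_*^{x-1}dt$ is bounded uniformly in $T$. Taking $x=\beta/2$ and $x=(1+\beta)/2$ proves \eqref{weak}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:Lan}]
Take $N=3$ independent copies of the scheme. Since $G=0$, we have $\xi^i_t=0$. Thus \eqref{weak} with $k=1$ is the finite-time bound. Let $T=n\theta\to\infty$ and use Lemmas~\ref{lem:mom} and~\ref{lem:MV}. The $W_1$ bound follows by Kantorovich--Rubinstein duality.
\end{proof}

\section{Proof of the main results for the interacting particle system and the McKean--Vlasov equation}

\subsection{Proof of the main result for the interacting particle system}

Let $P^N_t$ be the semigroup of \eqref{IPS}. Under the hypotheses of Theorem~\ref{thm:IPS}, there are $A,c>0$ independent of $N$ such that
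\begin{equation}\label{LWZ}
W_{1,\bar d_N}(\delta_xP^N_t,\delta_yP^N_t)\le Ae^{-ct}\bar d_N(x,y).
\end{equation}
This is the contraction estimate of \cite{LWZ21}. For the present drifts it is derived in the proof of \cite[Lemma~4.4]{CLLL26}, which applies to any two initial laws. We use it only in this subsection.

\begin{proof}[\bf Proof of Theorem~\ref{thm:IPS}]
Let $F$ be $1$-Lipschitz for $\bar d_N$, and put $U_t=P^N_{T-t}F$. For fixed $N$, this is a classical solution of the backward equation for $t<T$, by the argument at the start of Section~\ref{sec:lin}. By \eqref{LWZ}, $|\nabla_iU_t|\le AN^{-1}e^{-c(T-t)}$. It\^o's formula and exchangeability give
\[
|\E F(Y_T)-\E F(X^N_T)|\le A\int_0^Te^{-c(T-t)}\,\E|V^1_t-D^1_t|\,dt.
\]
We have $\E|V^1_t-D^1_t|\lesssim\tau+\theta^{1/2}t_*^{(\beta-1)/2}$. For $t<\theta$ this follows from \eqref{basic}, and for $t\ge\theta$ from \eqref{basic} and Lemma~\ref{lem:BV}. The integral is therefore $O(\tau+\theta^{1/2})$. Conclude by duality, and let $T=n\theta\to\infty$ for the invariant laws.
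\end{proof}

\subsection{Proof of the main result for the McKean--Vlasov equation}

For $N=2$, Theorem~\ref{thm:MV} follows from the moment bounds, so let $N\ge3$. Put
\[
m_t=\frac1N\sum_{i=1}^N\delta_{Y^i_t}-\mu_t,\qquad\delta=N^{-1/2}+\theta^{1/2}+\tau.
\]
Then $\delta^2\lesssim\tau+N^{-1}\le\varepsilon$. We first show that $m_t$ has size $\delta$ in every $L^p$. We then show that two-particle correlations have size $\varepsilon$.

The first lemma is a quadrature estimate of the type found in \cite{BDG21}. We prove the version we need directly.

\begin{lem}\label{lem:quad}
Let $\omega\in(0,1)$. Let $\psi_t(x)$ be deterministic and jointly measurable, with $\|\psi_t\|_\omega\lesssim A(t)$ and $\int_0^T(A+A^2)\,dt\lesssim1$. Then, for $p\ge2$,
\[
\Big\|\int_0^T\big(\psi_t(Y^1_t)-\psi_t(Y^1_\ut)\big)dt\Big\|_{L^p}\lesssim\theta^{1/2}.
\]
\end{lem}

\begin{proof}
Extend $\psi_t$ and $A$ by zero beyond $T$, and set $I_j=[j\theta,(j+1)\theta)$. For $t\in I_j$, put $t_1=(j\theta-1)^+$. Applying \eqref{duhamel} twice gives
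\[
\psi_t(Y^1_t)-\psi_t(Y^1_\ut)=(H_{t-t_1}-H_{\ut-t_1})\psi_t(Y^1_{t_1})+\int Q_{t,s}\cdot dY^1_s,
\]
where
\[
Q_{t,s}=\big(1_{\{t_1<s<t\}}\nabla H_{t-s}\psi_t-1_{\{t_1<s<\ut\}}\nabla H_{\ut-s}\psi_t\big)(Y^1_s).
\]
We have $t-t_1\ge t_*$ and $t-\ut\le(\theta t_*)^{1/2}$. By \eqref{heat}, the $L^p$ norm of the first term is therefore at most
\[
CA(t)\int_{\ut-t_1}^{t-t_1}v^{\omega/2-1}dv\lesssim A(t)(t-\ut)\,t_*^{\omega/2-1}\le A(t)\,\theta^{1/2}t_*^{(\omega-1)/2}.
\]
Its time integral is $O(\theta^{1/2})$, by the Cauchy--Schwarz inequality on $[0,1]$.

Next, for $0\le n\le j$,
\begin{equation}\label{Q}
\Big(\int_{I_{j-n}}\|Q_{t,s}\|_{L^{2p}}^2ds\Big)^{1/2}\lesssim A(t)\,\theta^{\omega/2}(1+n)^{(\omega-3)/2}.
\end{equation}
For $n\le1$, bound the two terms of $Q$ separately by \eqref{heat}. For $n\ge2$, use $\partial_vH_v=\Delta H_v$ to get $\|Q_{t,s}\|_{L^{2p}}\lesssim A(t)\theta(\ut-s)^{(\omega-3)/2}$.

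The right side of \eqref{Q} is summable in $n$. So the drift part $\int Q_{t,s}\cdot V^1_s\,ds$ is $O(A(t)\theta^{1/2})$ in $L^p$, by the Cauchy--Schwarz inequality on each $I_{j-n}$. For the Brownian part, put
\[
M_{j,n}=\int_{I_j}\int_{I_{j-n}}Q_{t,s}\cdot dB^1_s\,dt.
\]
For fixed $n$, the sequence $(M_{j,n})_{j\ge n}$ consists of martingale differences. The Burkholder--Davis--Gundy inequality and \eqref{Q} give
\begin{align*}
\Big\|\sum_jM_{j,n}\Big\|_{L^p}&\lesssim\Big(\sum_j\|M_{j,n}\|_{L^p}^2\Big)^{1/2}\\
&\lesssim(1+n)^{\frac{\omega-3}2}\Big(\sum_j\Big(\int_{I_j}A\Big)^2\Big)^{1/2}\lesssim(1+n)^{\frac{\omega-3}2}\theta^{1/2}.
\end{align*}
Summing over $n$ finishes the proof.
\end{proof}

The second lemma allows a test function to depend on the position of a particle.

\begin{lem}\label{lem:subst}
Let $\Lambda$ be a random linear functional on $\{f:\|f\|_{1/2,q}<\infty\}$ that is almost surely bounded. Assume $\|\Lambda(f)\|_{L^p}\lesssim\delta\|f\|_{1/2,q}$ for every $p<\infty$. If $F:\rr^{2d}\to\rr$ satisfies $\|F\|_{1,q}\le1$, then for every $p<\infty$,
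\[
\big\|\Lambda(F(x,\cdot))\big|_{x=Y^i_t}\big\|_{L^p}\lesssim\delta.
\]
\end{lem}

\begin{proof}
Let $|x-x'|\le1$ and $g=F(x,\cdot)-F(x',\cdot)$. For $|z|\le1$,
\[
|g(y)|\lesssim|x-x'|\jb x^q\jb y^q,\qquad|g(y+z)-g(y)|\lesssim\min\{|x-x'|,|z|\}\jb x^q\jb y^q.
\]
Hence $\|g\|_{1/2,q}\lesssim|x-x'|^{1/2}\jb x^q$. The random field $S(x)=\Lambda(F(x,\cdot))$ is therefore continuous, and
\[
\|S(x)\|_{L^p}\lesssim\delta\jb x^q,\qquad\|S(x)-S(x')\|_{L^p}\lesssim\delta|x-x'|^{1/2}\jb x^q.
\]
For $p>2d$, Kolmogorov's criterion bounds the $L^p$ norm of $\sup_{z+[0,1]^d}|S|$ by $C\delta\jb z^q$. Summing over $z\in\mathbb Z^d$ with weights $\jb z^{-q-d-1}$, we get
\[
\Big\|\sup_x\jb x^{-q-d-1}|S(x)|\Big\|_{L^p}\lesssim\delta.
\]
H\"older's inequality and Lemma~\ref{lem:mom} give the claim.
\end{proof}

\begin{prop}\label{prop:fluct}
Let $\|f\|_{1/2}\lesssim1$. For all $p<\infty$ and $T\ge0$,
\[
\|\xi^i_T\|_{L^p}+\|m_T(f)\|_{L^p}\lesssim\delta.
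\]
\end{prop}

\begin{proof}
Let $p\ge2$ and $u_t=P_{t,T}f$. Define, path by path,
\begin{equation}\label{R}
R_T(f)=m_T(f)-\frac1N\sum_i\int_0^T\xi^i_t\cdot\nabla u_t(Y^i_t)\,dt.
\end{equation}
By \eqref{schauder}, $R_T$ is almost surely a bounded linear functional for each norm $\|\cdot\|_{1/2,q}$. Averaging \eqref{ito} over the particles gives
\[
R_T(f)=m_0(u_0)+\frac1N\sum_i\int_0^T\nabla u_t(Y^i_t)\cdot\big(\sqrt2\,dB^i_t+(V^i_t-D^i_t)\,dt\big).
\]
We claim that $\|R_T(f)\|_{L^p}\lesssim\delta$.

The term $m_0(u_0)$ is an average of centered i.i.d.\ variables with bounded moments, so it is $O(N^{-1/2})$ in $L^p$. The martingale term is also $O(N^{-1/2})$. Indeed, the $B^i$ are independent, and the bound $\|\nabla u_t\|_0\lesssim e^{-c(T-t)}(T-t)_*^{-1/4}$ is square integrable in $t$.

By (A5) and \eqref{basic}, $V^i_t-D^i_t=b(Y^i_\ut)-b(Y^i_t)+O(\tau+\theta^{1/2})$ in every $L^p$. With $\psi_t=b\cdot\nabla u_t$, we have
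\begin{align*}
\big(b(Y^i_\ut)-b(Y^i_t)\big)\cdot\nabla u_t(Y^i_t)={}&\psi_t(Y^i_\ut)-\psi_t(Y^i_t)\\
&+b(Y^i_\ut)\cdot\big(\nabla u_t(Y^i_t)-\nabla u_t(Y^i_\ut)\big).
\end{align*}
By \eqref{schauder}, the last term is $O(\theta^{1/2}e^{-c(T-t)}(T-t)_*^{-3/4})$ in $L^p$. Lemma~\ref{lem:quad} applies to $\psi_t$ with $\omega=\min\{\beta,\frac14\}$ and $A(t)=e^{-c(T-t)}(T-t)_*^{-3/8}$. This proves the claim.

For each $x$ and each unit vector $e$, the function $e\cdot G(x,\cdot)$ is $L_y$-Lipschitz. By \eqref{R} and Lemma~\ref{lem:grad}, almost surely and for all $x$,
\[
|m_T(G(x,\cdot))|\le|R_T(G(x,\cdot))|+L_y\int_0^T\gamma(T-t)\frac1N\sum_j|\xi^j_t|\,dt.
\]
At $x=Y^1_T$, the vector $m_T(G(x,\cdot))$ differs from $\xi^1_T$ by $O(N^{-1})$ in $L^p$. Lemma~\ref{lem:subst} for $R_T$ and exchangeability therefore give
\[
\|\xi^1_T\|_{L^p}\le C\delta+L_yh'(0)\sup_t\|\xi^1_t\|_{L^p}.
\]
The supremum is finite by the moment bounds, so (H$_0$) shows that it is $O(\delta)$. The bound for $m_T(f)$ now follows from \eqref{R}.
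\end{proof}

\begin{prop}\label{prop:corr}
Let $\Phi:\rr^{2d}\to\rr$ satisfy $\|\Phi\|_1\lesssim1$. Assume that $\mu_T(\Phi(x,\cdot))=\mu_T(\Phi(\cdot,x))=0$ for all $x$. Then $|\E\Phi(Y^1_T,Y^2_T)|\lesssim\varepsilon$.
\end{prop}

\begin{proof}
Put $U_t=P_{t,T}^{\otimes2}\Phi$. Since $\mu_tP_{t,T}=\mu_T$, we have $\mu_t(U_t(x,\cdot))=0$ for all $x$. Differentiating gives $\mu_t(\nabla_1U_t(x,\cdot))=0$.

The variable $\xi^1_t$ is symmetric in $Y^2_t,\dots,Y^N_t$. Hence
\[
\E[\xi^1_t\cdot\nabla_1U_t(Y^1_t,Y^2_t)]=\E\Big[\xi^1_t\cdot\frac1{N-1}\sum_{j\ne1}\nabla_1U_t(Y^1_t,Y^j_t)\Big].
\]
By the centering, the average on the right equals
\[
\frac N{N-1}\,m_t(\nabla_1U_t(x,\cdot))\big|_{x=Y^1_t}-\frac{\nabla_1U_t(Y^1_t,Y^1_t)}{N-1}.
\]
By \eqref{schauder}, $\|\nabla_1U_t\|_1\lesssim A(t):=e^{-c(T-t)}(T-t)_*^{-1/2}$. Proposition~\ref{prop:fluct} allows us to apply Lemma~\ref{lem:subst} to $m_t$. The average is thus $O(\delta A(t))$ in $L^2$. Since $\|\xi^1_t\|_{L^2}\lesssim\delta$,
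\[
|\E[\xi^1_t\cdot\nabla_1U_t(Y^1_t,Y^2_t)]|\lesssim\delta^2A(t).
\]
The same estimate holds for the second particle. Insert both into \eqref{weak} with $k=2$, and note that $\mu_T^{\otimes2}(\Phi)=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:MV}]
Let $w=\sup_tW_1(\Law(Y^1_t),\mu_t)$, which is finite by the moment bounds. Take $f$ with $\|f\|_1\lesssim1$ and put $u_t=P_{t,T}f$. Define
\[
\Psi_t(x,y)=\big(G(x,y)-G\circledast\mu_t(x)\big)\cdot\nabla u_t(x),\qquad g_t(y)=\mu_t(\Psi_t(\cdot,y)).
\]
By exchangeability, \eqref{weak} with $k=1$ reads
\[
\E f(Y^1_T)-\mu_T(f)=\int_0^T\E\Psi_t(Y^1_t,Y^2_t)\,dt+O(\tau+\rho).
\]
We have $\mu_t(g_t)=0$ and $\Lip(g_t)\le L_y\mu_t(|\nabla u_t|)$. Therefore
\[
|\E g_t(Y^2_t)|\le L_y\mu_t(|\nabla u_t|)\,w.
\]
The function $\Phi_t(x,y)=\Psi_t(x,y)-g_t(y)$ is centered for $\mu_t$ in each variable, and $\|\Phi_t\|_1\lesssim e^{-c(T-t)}(T-t)_*^{-1/2}$. Apply Proposition~\ref{prop:corr} at time $t$ and integrate. This gives
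\begin{equation}\label{final}
|\E f(Y^1_T)-\mu_T(f)|\le C\varepsilon+L_y\,w\int_0^T\mu_t(|\nabla u_t|)\,dt.
\end{equation}

If $f$ is $1$-Lipschitz with $f(0)=0$, the integral is at most $h'(0)$ by Lemma~\ref{lem:grad}. Thus $w\le C\varepsilon+L_yh'(0)w$, and (H$_0$) gives $w\lesssim\varepsilon$. For general $f$, the integral in \eqref{final} is bounded by \eqref{schauder}. This proves the finite-time parts of \eqref{main1} and \eqref{main3}.

The bounds for the invariant laws follow by letting $T=n\theta\to\infty$, using Lemmas~\ref{lem:mom} and~\ref{lem:MV}. Finally, \eqref{main2} follows from \eqref{main1}, Lemma~\ref{lem:MV} and the triangle inequality.
\end{proof}

Corollary~\ref{cor} is the case $\rho=\theta\le\tau$.

\subsection{Proof of the lower bounds}\label{sec:lower}

Let $\mathcal E$ be the numerical invariant marginal minus the exact invariant law. Let $\varepsilon'$ be the rate claimed in the example. By Theorems~\ref{thm:Lan} and~\ref{thm:MV}, $|\mathcal E(f)|\le C_q\varepsilon'\|f\|_{1,q}$.

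It suffices to find one polynomial $\phi$ with $|\mathcal E(\phi)|\ge c\varepsilon'$. Indeed, for $q>\deg\phi$, a smooth cutoff gives a fixed $\phi_0\in C_c^\infty$ with $C_q\|\phi-\phi_0\|_{1,q}\le c/2$. Then $|\mathcal E(\phi_0)|\ge c\varepsilon'/2$, and $\phi_0$ is Lipschitz.

\begin{proof}[\bf Proof for Example~\ref{ex1}]
The law with density proportional to $e^{-x^2/2-x^4/4}$ is centered, so it is $\pi^{MV}$. Put $\phi=b'+b^2$. Integration by parts gives $\pi^{MV}(\phi)=0$.

Let $(Y^i)_i$ have law $\pi^N_{\theta,\tau}$, and let $V^i$ be the corresponding numerical drifts. Set
\[
S=\frac1{N-1}\sum_{j\ge2}Y^j,\qquad\bar V=\frac1{N-1}\sum_{j\ge2}V^j,
\]
so that $V^1=b_\tau(Y^1)+S/2$. Stationarity of the means of $(Y^1)^2/2+(Y^1)^4/4$ and of $Y^1Y^2$ gives
\[
\E[b'(Y^1)+b(Y^1)V^1]=O(\theta),\qquad\E[V^1S]=\E[V^1Y^2]=O(\theta).
\]
Eliminating $\E[b(Y^1)S]$ between these identities, we obtain
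\[
\mathcal E(\phi)=\E[(b(b-b_\tau))(Y^1)]+\tfrac14\E S^2-\tfrac12\E[(b-b_\tau)(Y^1)S]+O(\theta).
\]
Since $\tau\le1$, we have $b(b-b_\tau)\ge\tau x^4$. Also $\|(b-b_\tau)(Y^1)\|_{L^2}\lesssim\tau$. Young's inequality gives
\begin{equation}\label{low1}
\mathcal E(\phi)\ge\tau\,\E(Y^1)^4+\tfrac18\E S^2-C(\tau^2+\theta).
\end{equation}

Stationarity of $\E(Y^1)^2$ and $\E S^2$ gives $\E[Y^1V^1]\le-1$ and $\E[S\bar V]\le-1/(N-1)$. The first inequality implies $\E(Y^1)^4\ge c$. To use the second, note that
\[
\bar V=\frac1N\sum_jf(Y^j)+O(\tau+N^{-1})\quad\text{in }L^2,\qquad f(x)=b(x)+x/2.
\]
The function $f$ is odd. For $\mu_0=\delta_0$ the laws $\mu_t$ are symmetric, so $\mu_t(f)=0$. Letting $T\to\infty$ along the grid in Proposition~\ref{prop:fluct} gives $\E\bar V^2\lesssim\tau+N^{-1}$. By the Cauchy--Schwarz inequality, $\E S^2\ge cN^{-2}/(\tau+N^{-1})$. Finally,
\[
\tau+\frac{N^{-2}}{\tau+N^{-1}}\ge\frac12(\tau+N^{-1}).
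\]
So \eqref{low1} gives $\mathcal E(\phi)\ge c(\tau+N^{-1})$ when $\tau$ and $\theta/\tau$ are small.
\end{proof}

\begin{proof}[\bf Proof for Example~\ref{ex2}]
Here $\rho$ is the rate in \eqref{rho} without (A4), so $\tau=o(\rho)$. The constants below may depend on $\lambda$ but not on $k_0$. Write $b_1(s)=-s^3+g_1(s)$. The first coordinate of the diffusion is autonomous. Its invariant density is $\varpi\propto\exp\int_0^sb_1$. This density is $C^1$, and it is comparable to $e^{-s^4/4}$ because $g_1$ has a bounded primitive.

\emph{Step 1.} We show that, for functions $f$ of $x_1$ alone,
\begin{equation}\label{holdertest}
|\mathcal E(f)|\lesssim\rho\,\|f\|_{\beta,3}.
\end{equation}
Let $\|f\|_{\beta,3}\le1$, and define $u=u(x_1)$ by $u'(s)=\varpi(s)^{-1}\int_{-\infty}^s(\pi(f)-f)\varpi$. The integral over the whole line vanishes, so $u'$ is bounded. Also $u''+b_1u'=\pi(f)-f$. Hence $\|u'\|_\beta\lesssim1$ and $\|u''\|_\beta\lesssim1$.

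Start the scheme from $\pi_{\theta,\tau}$, whose moments are uniformly bounded. Let $I\subset[1,\infty)$ be a grid interval. Stationarity and It\^o's formula give
\[
0=\int_I\E\big[\pi(f)-f(Y^1_t)+(V^1_t-D^1_t)\cdot\nabla u(Y^1_t)\big]dt.
\]
Now \eqref{step2} and Proposition~\ref{prop:defect}(i) give \eqref{holdertest}.

\emph{Step 2.} We compare Fourier coefficients. For $k\in\mathcal K$, put $J_k=-\pi(b_1\sin kx_1)$. Integration by parts gives
\[
\pi(\cos kx_1)=J_k/k,\qquad|\pi(e^{\mathrm i n x_1})|+|\pi(x_1^3e^{\mathrm i nx_1})|\lesssim1/|n|\quad(n\ne0).
\]
Distinct $k,k'\in\mathcal K$ satisfy $|k\pm k'|\ge k/2$. Expanding $g_1(x_1)\sin kx_1$ in cosines therefore gives $J_k=\frac12k^{-\beta}+O(1/k)$. For large $k_0$, it follows that $J_k\ge\frac14k^{-\beta}$ whenever $k\ge k_0$.

For the scheme, stationarity means
\[
\pi_{\theta,\tau}(\cos kx_1)=e^{-\theta k^2}\pi_{\theta,\tau}\big(\cos(kx_1+k\theta\,b_{\tau,1}(x))\big),
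\]
where $b_{\tau,1}$ is the first component of $b_\tau$. By Taylor's formula,
\[
(e^{\theta k^2}-1)\,\pi_{\theta,\tau}(\cos kx_1)=-k\theta\,\pi_{\theta,\tau}(b_1\sin kx_1)+O(k\theta\tau+k^2\theta^2).
\]
We have $\|b_1\sin(k\,\cdot)\|_{\beta,3}\lesssim k^\beta$. Using \eqref{holdertest} and writing $\Xi(z)=z/(e^z-1)\in(0,1)$, we get
\[
\pi_{\theta,\tau}(\cos kx_1)=\frac{\Xi(\theta k^2)}k\big(J_k+O(k^\beta\rho+k\theta)\big).
\]

\emph{Step 3.} Subtract this from $\pi(\cos kx_1)=J_k/k$, multiply by $k^{-\beta}$, and sum over $k\in\mathcal K$ with $k\ge k_0$. This gives
\[
-\mathcal E(g_2)\ge\frac14\sum_{k\in\mathcal K,\,k\ge k_0}k^{-1-2\beta}\big(1-\Xi(\theta k^2)\big)-Ck_0^{-\beta}\rho.
\]
All terms of the sum are positive, and $1-\Xi(z)\ge z/3$ for $z\le1$. For small $\theta$, keep only the terms with $\theta^{-1/4}\le k\le\theta^{-1/2}$. Their sum is at least $\frac\theta3\sum k^{1-2\beta}\ge c\rho$, with $c$ independent of $k_0$. Fixing $k_0$ large enough gives $|\mathcal E(g_2)|\ge c\rho$ for small $\theta$, with a smaller $c$.

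Stationarity of the mean of $x_2$ gives $\pi(x_2^3)=\pi(g_2)$ and $\pi_{\theta,\tau}(x_2^3)=\pi_{\theta,\tau}(g_2)+O(\tau)$. Since $\tau=o(\rho)$, the polynomial $\phi=x_2^3$ has the required property.
\end{proof}

\section{Appendix}

\subsection{Moment estimates for the discretization}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
By (A1), $|b(x)|\le K(1+|x|^{\varkappa+1})$. Put $w=(1+\tau|x|^\varkappa)^{-1}$ and $C_G=1+9K_G^2$. Since $w|x|^\varkappa\le1/\tau$, (A2) and \eqref{adm} give
\[
2x\cdot b_\tau(x)+2\theta|b_\tau(x)|^2\le-\Big(2a-\frac{4K^2\theta}\tau\Big)w|x|^{\varkappa+2}+C\le-aw|x|^{\varkappa+2}+C.
\]
Also $w|x|^\varkappa\ge\frac12\min\{|x|^\varkappa,1/\tau\}$. By the choice of $\tau_0$, the right side is therefore at most $-(2C_G+1)|x|^2+C$.

For $x\in(\rr^d)^N$, let $g^i=\frac1{N-1}\sum_{j\ne i}G(x^i,x^j)$ and $\Sigma^i=\frac1{N-1}\sum_{j\ne i}|x^j|^2$. Then
\[
2x^i\cdot g^i+2|g^i|^2\le|x^i|^2+3|g^i|^2\le C_G(1+|x^i|^2+\Sigma^i).
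\]
For $0\le s\le\theta$ it follows that
\[
|x^i+s(b_\tau(x^i)+g^i)|^2\le\big(1-(C_G+1)s\big)|x^i|^2+C_Gs\,\Sigma^i+Cs,
\]
and all coefficients are nonnegative.

For $p\ge2$ and a standard Gaussian vector $\zeta$ independent of $U$, \cite[Lemma~5.1]{CLLL26} states that
\[
\|U+\sqrt{2s}\,\zeta\|_{L^p}^2\le\|U\|_{L^p}^2+2(d+p-2)s.
\]
Together with Minkowski's inequality in $L^{p/2}$ and exchangeability, this gives
\[
\|Y^1_{n\theta+s}\|_{L^p}^2\le(1-s)\|Y^1_{n\theta}\|_{L^p}^2+C_ps.
\]
The moment bound follows by induction.

The same computation gives a geometric drift inequality for $1+N^{-1}\sum_i|x^i|^2$. The transition density is positive and continuous, so the chain is irreducible and aperiodic, and compact sets are small. By \cite[Theorem~16.0.1]{MT93}, such a chain has a unique invariant law and converges to it in total variation. The remaining assertions follow from uniform integrability and from starting the chain at the origin.
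\end{proof}

\subsection{Estimates for the continuous-time equations}\label{sec:lin}

For a regular flow $\nu$, the drift of \eqref{lin} is locally H\"older in time and space. For a solution and $p\ge2$, (A2), (A5) and Young's inequality give
\begin{equation}\label{lyap}
\frac d{dt}\E|X_t|^p\le C_p-2\E|X_t|^p+\nu_t(|\cdot|)^p.
\end{equation}
By \cite{Ver81} and localization, \eqref{lin} therefore has a unique nonexplosive strong solution. Its law depends continuously on the initial time and point.

If $f$ is continuous with polynomial growth, then $u_t=P^\nu_{t,T}f$ is continuous. On a bounded cylinder, the backward equation with boundary values $u$ has a classical solution \cite[Chapter~3]{Fri64}. This solution equals $u$, by It\^o's formula and the strong Markov property. Hence $u$ is a classical solution for $t<T$. The same argument applies to products and to \eqref{IPS}.

\begin{proof}[Proof of Lemma~\ref{lem:grad}]
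Couple two solutions of \eqref{lin} by reflection until they meet, and let them move together afterwards. A weak solution of the coupled system exists up to the meeting time, because its coefficients are continuous off the diagonal. By (A3), their distance $\varrho$ satisfies $d\varrho_t=a_t\,dt+2\sqrt2\,dW_t$ with $a_t\le\beta_0(\varrho_t)$ before they meet.

Let $r_t$ solve $dr_t=\beta_0(r_t)\,dt+2\sqrt2\,dW_t$ from the same initial distance, with absorption at zero. This equation has a continuous drift and is pathwise unique. The comparison theorem \cite[Theorem~VI.1.1]{IW89} therefore gives $\varrho_t\le r_t$. Writing $\E_r$ for the expectation when $r_0=r$, we obtain
\begin{equation}\label{couple}
|P^\nu_{s,s+t}f(x)-P^\nu_{s,s+t}f(y)|\le\Lip(f)\,\E_{|x-y|}r_t.
\end{equation}

Define $g$ by $g(0)=0$ and $g'(r)=\exp(-\frac14\int_0^r\beta_0^+)$. By (A3), $cr\le g(r)\le r$. Also $4g''+\beta_0g'\le0$, so $\E_rr_t\le Cr$. Since $h\ge0$ and $4h''+\beta_0h'=-r$, It\^o's formula gives $\int_0^\infty\E_rr_t\,dt\le h(r)$.

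Put $\gamma_0(t)=\liminf_{n\to\infty}n\,\E_{1/n}r_t$. Then $\gamma_0\le C$, and $\int_0^\infty\gamma_0\le h'(0)$ by Fatou's lemma. Divide a segment into pieces of length $1/n$ and one shorter piece, and apply \eqref{couple} to each. Letting $n\to\infty$ gives $\Lip(P^\nu_{s,s+t}f)\le\gamma_0(t)\Lip(f)$.

Since $\gamma_0$ is integrable, there is $t_0>0$ with $\gamma_0(t_0)\le\frac12$. By the Markov property, the Lipschitz bound also holds with the factor $C2^{-\lfloor t/t_0\rfloor}$. Let $\gamma$ be the minimum of the two factors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:MV}]
Let $X$ and $X'$ solve \eqref{lin} for regular flows $\nu$ and $\nu'$, with initial laws $\mu_0,\mu_0'\in\mathcal P_\infty$. Apply It\^o's formula to $P^\nu_{t,T}f(X'_t)$ for $1$-Lipschitz $f$. Lemma~\ref{lem:grad} gives
\begin{equation}\label{volterra}
W_1(\Law(X_T),\Law(X'_T))\le\gamma(T)W_1(\mu_0,\mu_0')+L_y\int_0^T\gamma(T-t)W_1(\nu_t,\nu'_t)\,dt.
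\end{equation}

Iterate the map $\nu\mapsto(\Law(X_t))_t$, starting from the constant flow $\mu_0$. By \eqref{lyap}, the $p$-th moments of all iterates are at most $\max\{C_p,\mu_0(|\cdot|^p)\}$. The iterates are therefore uniformly $\frac12$-H\"older in $W_1$. By \eqref{volterra} and (H$_0$), they converge uniformly in time to a fixed point with the same bounds. Any solution with locally bounded first moment is regular by \eqref{lyap}, so \eqref{volterra} also gives uniqueness.

Choose $c>0$ so small that $e^{ct}\gamma(t)$ is bounded and $L_y\int_0^\infty e^{ct}\gamma(t)\,dt<1$. For two solutions of \eqref{MV}, \eqref{volterra} then gives
\[
W_1(\mu_t,\mu'_t)\le Ce^{-ct}W_1(\mu_0,\mu'_0).
\]
Taking $\mu'_0=\mu_s$ shows that $(\mu_t)$ is Cauchy as $t\to\infty$. Its limit belongs to $\mathcal P_\infty$ and is invariant. An invariant law with finite first moment is invariant for a linear equation \eqref{lin}. The Lyapunov bound behind \eqref{lyap} then places it in $\mathcal P_\infty$, and the contraction gives uniqueness.
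\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schauder}]
Continuity and the backward equation were established above. Let $X^{s,y}$ be the product diffusion started from $y$ at time $s$. By \eqref{lyap} and Lemma~\ref{lem:MV}, $\|X^{s,y}_t\|_{L^p}\lesssim\jb y$ for all $t\ge s$. In particular $\|u_t\|_0\lesssim1$.

Fix $t<T$ and $x$, and put
\[
R=\tfrac12(T-t)_*^{1/2}\jb x^{-\varkappa-1},\qquad\mathcal Q=[t,t+R^2]\times B(x,R).
\]
We claim that
\begin{equation}\label{osc}
\operatorname*{osc}_{\mathcal Q}u\lesssim e^{-c(T-t)}(T-t)_*^{\eta/2}\jb x^q.
\end{equation}
Let $(s,y)\in\mathcal Q$. If $T-t\le2$, then $\|X^{s,y}_T-x\|_{L^p}\lesssim(T-t)^{1/2}\jb x^{\varkappa+1}$. Comparing $u_s(y)$ with $f(x)$ proves \eqref{osc} in this case.

If $T-t>2$, Lemma~\ref{lem:grad} gives a coupling of $X=X^{s,y}_T$ with $X'\sim\mu_T^{\otimes k}$ such that $\E|X-X'|\lesssim e^{-c(T-t)}\jb x$. We have
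\[
|f(X)-f(X')|\lesssim(\jb X+\jb{X'})^q|X-X'|^{1/2}.
\]
The Cauchy--Schwarz inequality now bounds $|u_s(y)-\mu_T^{\otimes k}(f)|$ as required for \eqref{osc}.

Rescale $\mathcal Q$ to the unit cylinder. The new drift is $R$ times the old one. By (A1), (A5) and Lemma~\ref{lem:MV}, its parabolic $C^{\beta/2,\beta}$ norm is bounded independently of $t,T,x$. The interior Schauder estimate \cite[Chapter~4]{Fri64} bounds the $C^{2+\beta}$ norm of a solution on a smaller cylinder by a constant times its supremum. Applied to $u$ minus a constant, it gives, on $B(x,R/2)$,
\[
R\sup|\nabla u_t|+R^2\sup|\nabla^2u_t|+R^{2+\beta}[\nabla^2u_t]_{C^\beta}\lesssim\operatorname*{osc}_{\mathcal Q}u.
\]
Together with \eqref{osc}, this proves the pointwise bounds in \eqref{schauder} and controls the H\"older quotients with $|z|<R/2$. For $R/2\le|z|\le1$, use the pointwise bounds at $x$ and $x+z$ and divide by $(R/2)^\omega$.
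\end{proof}

\end{document}
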